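\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\title{The Randi\'c index and the average distance of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R(G)$ and $\mu(G)$ be the Randi\'c index and the average distance of a connected graph $G$ on $n\geq 2$ vertices. Fajtlowicz conjectured in 1988 that $R(G)\geq\mu(G)$. Caporossi and Hansen later conjectured that $R(G)-\mu(G)\geq\sqrt{n-1}+\frac2n-2$. We prove both conjectures for all connected graphs. More strongly, $G$ always has a spanning tree $T$ with $R(G)-\mu(T)\geq\sqrt{n-1}+\frac2n-2$, and the inequality can be made strict unless $G$ is a star. We also show that Fajtlowicz's inequality remains true for the smaller harmonic index.
\end{abstract}

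\section{Introduction}

The {\it Randi\'c index} of a finite simple graph $G$ is
$$R(G)=\sum_{uv\in E(G)}\frac1{\sqrt{d_ud_v}},$$
where $d_v$ is the degree of $v$. It was introduced in \cite{Randic} as a measure of molecular branching. Bollob\'as and Erd\H{o}s \cite{BE} showed that $R(G)\geq\sqrt{n-1}$ if $G$ has $n$ vertices, none of them isolated.

For a connected graph $G$, the {\it Wiener index} $W(G)$ is the sum of the distances over all unordered pairs of vertices \cite{Wiener}. The {\it average distance} is $\mu(G)=W(G)/\binom n2$. Fajtlowicz's program Graffiti \cite{Faj} predicted that this global parameter is bounded by the locally defined Randi\'c index.

\begin{conjecture}\label{c1}
Every connected graph $G$ on at least two vertices satisfies $R(G)\geq\mu(G)$.
\end{conjecture}

Using the system AutoGraphiX, Caporossi and Hansen \cite{CH} arrived at a sharp form, which says that the star minimizes $R-\mu$.

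\begin{conjecture}\label{c2}
Every connected graph $G$ on $n\geq2$ vertices satisfies
$$R(G)-\mu(G)\geq\sqrt{n-1}+\frac2n-2.$$
\end{conjecture}

Li and Shi \cite{LS} verified Conjecture \ref{c1} when $n\geq15$ and the minimum degree is at least $n/5$. Li and Li \cite{LL} verified it for almost all connected graphs and almost all trees. Cygan, Pilipczuk and \v{S}krekovski \cite{CPS} proved it for all trees. For the diameter $D(G)$, Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski \cite{DLS} proved $R(G)\geq\frac12D(G)$, and Yang and Lu \cite{YL} obtained the sharp bound $R(G)\geq\frac12D(G)+\sqrt2-1$ for $n\geq3$. As $\mu(G)\leq D(G)$, these results give Conjecture \ref{c1} up to a factor of $2$. To our knowledge, both conjectures have remained open in general.

We prove them in a stronger form. Let $\mu^*(G)$ be the least average distance of a spanning tree of $G$, so that $\mu^*(G)\geq\mu(G)$. (Dankelmann and Entringer \cite{DE} bounded this quantity in terms of the order and the minimum degree.)

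\begin{theorem}\label{main}
Every connected graph $G$ on $n\geq2$ vertices satisfies
$$R(G)-\mu^*(G)\geq\sqrt{n-1}+\frac2n-2,$$
and the star is the only graph attaining equality.
\end{theorem}

\begin{corollary}
Conjectures \ref{c1} and \ref{c2} are true. Equality holds in the first only for $K_2$, and in the second only for stars.
\end{corollary}
{\bf Proof:} We have $\mu(G)\leq\mu^*(G)$ and
$$\sqrt{n-1}+\frac2n-2=\frac{\sqrt{n-1}\,(\sqrt{n-1}-1)^2}{n},$$
which is positive for $n\geq3$. \hfill$\square$

\medskip
The {\it harmonic index} \cite{Faj2} and the {\it modified Randi\'c index} \cite{DLS} are
$$H(G)=\sum_{uv\in E(G)}\frac2{d_u+d_v}\qquad\mbox{and}\qquad R'(G)=\sum_{uv\in E(G)}\frac1{\max\{d_u,d_v\}}.$$
Since $R'(G)\leq H(G)\leq R(G)$, the next result is a second strengthening of Conjecture \ref{c1}.

\begin{theorem}\label{harmonic}
Every connected graph $G$ on at least two vertices satisfies $H(G)\geq\mu^*(G)$, and only stars attain equality.
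\end{theorem}

Both theorems rest on a sharp bound in terms of $R'$. From now on $G$ is a connected graph with $n\geq3$ vertices and maximum degree $\Delta$, and we write
$$N=n-1-\Delta,\qquad c_t=t(n-2-t),\qquad x^+=\max\{x,0\}.$$

\begin{theorem}\label{tree}
The graph $G$ has a spanning tree $T$ such that, for every real $\tau\geq0$,
$$W(T)\leq(n-1)^2+2\tau\,(R'(G)-1)+\sum_{t=1}^N(c_t-\tau)^+.$$
\end{theorem}

To see that this is sharp, take a path of length $L\geq2$. Attach $\Delta-1$ leaves to one end and $j+1$ leaves to the other, where $0\leq j\leq\Delta-2$. This double broom has $R'=1+L/2$ and attains equality at $\tau=c_j$.

Section 2 contains the lemmas. As in \cite{DLS,YL}, we follow the index while vertices are deleted, and the idea of working with $R'$ is taken from \cite{DLS}. The main new step is to sum the effect of a deletion over all vertices of a $2$-connected block. This shows that a block can always be simplified cheaply, unless so many vertices hang from it that no spanning tree can be long and thin. The theorems are proved in Section 3.

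\section{Lemmas on vertex deletion and spanning subgraphs}

We begin by comparing $R$ and $H$ with $R'$. Note that $\sum_{uv\in E(G)}(1/d_u+1/d_v)=n$.

\begin{lemma}\label{compare}
Let $(I,\lambda)$ be $\left(R,\frac1{1+\sqrt\Delta}\right)$ or $\left(H,\frac1{1+\Delta}\right)$. Then
$$I(G)\geq\lambda n+(1-2\lambda)R'(G).$$
\end{lemma}
{\bf Proof:} Let $uv$ be an edge with $d_u\leq d_v$. Put $x=d_u^{-1/2}$ and $y=d_v^{-1/2}$, so that $1\leq x/y\leq\sqrt\Delta$. The weights of $uv$ in $R$ and $H$ are
$$xy=y^2+\frac{x^2-y^2}{1+x/y}\qquad\mbox{and}\qquad\frac{2x^2y^2}{x^2+y^2}=y^2+\frac{x^2-y^2}{1+x^2/y^2}.$$
Each is at least $y^2+\lambda(x^2-y^2)=\lambda(x^2+y^2)+(1-2\lambda)y^2$ for the corresponding $\lambda$. Now sum over all edges. \hfill$\square$

\medskip
Let $K$ be a connected graph on at least two vertices, and let $U$ be a set of vertices, which we call {\it marked}. Let $d_K^U(v)$ be the degree of $v$ in $K$, increased by one if $v$ is marked. Define
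$$\rho(K,U)=|V(K)|-1-\sum_{uv\in E(K)}\frac1{\min\{d_K^U(u),d_K^U(v)\}}.$$
Then $\rho(K,\emptyset)=R'(K)-1$, and $\rho(K,U)$ does not decrease when $U$ grows. A $2$-connected graph is understood to have at least three vertices.

\begin{lemma}\label{delete}
Let $B$ be a $2$-connected graph on $b$ vertices with marked set $U$. For $v\in V(B)$ put
$$g(v)=\rho(B,U)-\min_{u:\,uv\in E(B)}\rho(B-v,U\cup\{u\}).$$
Suppose that $g(v)<0$ for every unmarked vertex $v$. Then
\begin{enumerate}
\item $\sum_vg(v)\geq2-\frac1{b-1}$;
\item $\sum_{v\neq v_0}g(v)\geq1$ for every $v_0\in V(B)$.
\end{enumerate}
\end{lemma}
{\bf Proof:} In this proof $d_v$ stands for $d_B^U(v)$. Order the vertices so that $d_v$ is non-increasing. Write $w\to v$ if $wv$ is an edge and $w$ is earlier than $v$. Let $i_v$ and $\ell_v$ be the numbers of earlier and later neighbors of $v$. Then
$$\rho(B,U)+1=\sum_w\left(1-\frac{i_w}{d_w}\right).$$
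For $B-v$ with the inherited order and any marked set, the corresponding sum is an upper bound for $\rho+1$. Put
$$\alpha_w=\frac{d_w-i_w}{d_w(d_w-1)},\qquad\beta_w=\frac{i_w}{d_w(d_w-1)}.$$
Deleting $v$ lowers the sum by
$$h_v=1-\frac{i_v}{d_v}+\sum_{w\to v}\beta_w-\sum_{v\to w}\alpha_w.$$
Now mark a neighbor $u$ of $v$. Nothing changes if $u$ is already marked. Otherwise the sum rises by $\beta_u$ if $u\to v$, and by $\frac{i_u-1}{d_u(d_u-1)}$ if $v\to u$. Let $k_v\geq0$ be the least rise over all neighbors $u$, and put $f(v)=h_v-k_v$. Then $g(v)\geq f(v)$, so it is enough to prove both statements for $f$.

Collecting the terms that belong to each vertex, marked or not, we obtain
\begin{equation}\label{sumh}
\sum_vh_v=\sum_w\left(1-\frac{i_w}{d_w}+\ell_w\beta_w-i_w\alpha_w\right)=\sum_w\frac{\ell_w}{\ell_w+i_w}.
\end{equation}
If $w\to v$, then $\beta_w\leq1/d_w\leq1/d_v$. Hence $f(v)\leq h_v\leq1$, and both statements hold whenever $\sum_vf(v)\geq2$.

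Let $v$ be unmarked with $i_v\geq1$. Since $k_v\leq\beta_w$ for any $w\to v$, the hypothesis gives
\begin{equation}\label{negative}
0>f(v)\geq\sum_{v\to w}\left(\frac1{d_v}-\alpha_w\right).
\end{equation}
In particular $\ell_v\geq1$. So every vertex with no later neighbor is marked. This applies to the last vertex, and therefore $d_w\geq3$ for all $w$. It follows that $\alpha_w\leq\frac13$ if $i_w\geq1$, and $\alpha_w\leq\frac16$ if $i_w\geq2$. By (\ref{negative}), an unmarked vertex $v$ with $i_v\geq1$ satisfies
\begin{equation}\label{degree}
d_v\geq4,\quad\mbox{and }d_v\geq7\mbox{ if }i_w\geq2\mbox{ whenever }v\to w.
\end{equation}

For each $v$ with $i_v\geq1$, charge $k_v$ to one earlier neighbor $w$. This charge is at most $\beta_w$, and it is zero if $w$ is marked or $i_w=0$. A vertex $w$ is charged at most $\ell_w$ times. By (\ref{sumh}), we get $\sum_vf(v)\geq\sum_w\gamma_w$, where
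$$\gamma_w=\begin{cases}
1-k_w&\mbox{if }i_w=0,\\[1mm]
\dfrac{\ell_w}{\ell_w+i_w}&\mbox{if $i_w\geq1$ and $w$ is marked},\\[3mm]
\dfrac{\ell_w(\ell_w-1)}{d_w(d_w-1)}&\mbox{if $i_w\geq1$ and $w$ is unmarked}.
\end{cases}$$
Every unmarked $u$ has $\frac{i_u-1}{d_u(d_u-1)}\leq\frac{d_u-2}{d_u(d_u-1)}\leq\frac16$, so $\gamma_w\geq\frac56$ if $i_w=0$. If $i_w=1$, then $\gamma_w\geq\frac12$, by $\ell_w\geq1$ and (\ref{degree}). All the other $\gamma_w$ are nonnegative.

Let $z$ be the first vertex and $y$ the second. If $i_y=0$, then $\gamma_z+\gamma_y\geq\frac53$. If $i_y=1$, then choosing $u=y$ shows that $k_z=0$, so $\gamma_z=1$. We distinguish three cases.

\medskip\noindent
{\bf Case I:} Some $w\notin\{z,y\}$ has $i_w\leq1$. Then $\gamma_z+\gamma_y+\gamma_w\geq\frac32+\frac12=2$.

\medskip\noindent
{\bf Case II:} Every $w\notin\{z,y\}$ has $i_w\geq2$, and one of these vertices has a later neighbor. Let $x$ be the first such vertex. Its earlier neighbors can only be $z$ and $y$, so $i_x=2$. If $x$ is marked, then $d_x\geq4$ and $\gamma_x\geq\frac13$. If not, then $d_x\geq7$ by (\ref{degree}), and $\gamma_x\geq\frac{10}{21}>\frac13$. This suffices when $i_y=0$.

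Let $i_y=1$. If $y$ is marked, then $d_y\geq d_x\geq4$ gives $\gamma_y\geq\frac23$. If not, then $d_y\geq7$ and $\gamma_y\geq\frac57$. Again $\gamma_z+\gamma_y+\gamma_x\geq2$.

\medskip\noindent
{\bf Case III:} No $w\notin\{z,y\}$ has a later neighbor. Each such $w$ is marked, and its neighbors are exactly $z$ and $y$. Hence $k_v=0$ for all $v$. If $i_y=0$, then $\sum_vf(v)=2$ by (\ref{sumh}).

If $i_y=1$, then (\ref{sumh}) gives $\sum_vf(v)=2-\frac1{b-1}$, which is the first statement. For the second, we check that $f(v)\leq1-\frac1{b-1}$ for all $v$. Since $3\leq d_y\leq b$, we have
$$f(z)=f(y)=1-\frac1{d_y}-\frac{b-2}6\leq1-\frac1b-\frac16\leq1-\frac1{b-1},$$
while every other vertex $w$ has $f(w)=\frac13+\beta_y\leq\frac12$. \hfill$\square$

\medskip
We now turn to connected spanning subgraphs $F$ of $G$. Each block of $F$ is either a bridge or $2$-connected. If deleting a bridge $e$ leaves components with $t+1$ and $n-1-t$ vertices, put $c(e)=c_t$. This is well defined because $c_t=c_{n-2-t}$. The bridge separates $(t+1)(n-1-t)=c_t+n-1$ pairs of vertices, so every spanning tree $T$ satisfies
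\begin{equation}\label{wiener}
W(T)=(n-1)^2+\sum_{e\in E(T)}c(e).
\end{equation}
Let $s^*=\lfloor n/2\rfloor-1$. The possible values of $c(e)$ are $0=c_0<c_1<\dots<c_{s^*}$. For integers $t\geq0$ we will use
\begin{equation}\label{cident}
c_t\leq tc_1\qquad\mbox{and}\qquad2c_t-(t+1)c_1=(t-1)(n-3-2t).
\end{equation}

Fix a vertex $r$ of degree $\Delta$ in $G$. Let $U_F$ consist of $r$ and the cut vertices of $F$. For integers $0\leq s\leq s^*$, define
$$\Pi_s(F)=2c_s\sum_B\rho(B,U_F)+\sum_e\min\{c_s,c(e)\},$$
where $B$ runs over the $2$-connected blocks of $F$ and $e$ over its bridges.

When a $2$-connected block $B$ is under discussion and $v\in V(B)$, we write $F_v$ for the component of $F-E(B)$ containing $v$, and $t_v=|V(F_v)|-1$. Thus $n=|V(B)|+\sum_vt_v$.

\begin{lemma}\label{potential}
Let $0\leq s\leq s^*$.
\begin{enumerate}
\item $\Pi_s(G)\leq2c_s(R'(G)-1)$.
\item Let $uv$ be an edge of a $2$-connected block $B$ of $F$. Obtain $F'$ from $F$ by deleting all edges of $B$ at $v$ except $uv$. Then $F'$ is connected, and
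$$\Pi_s(F')\leq\Pi_s(F)-2c_s\bigl(\rho(B,U_F)-\rho(B-v,U_F\cup\{u\})\bigr)+\min\{c_s,c_{t_v}\}.$$
\end{enumerate}
\end{lemma}
{\bf Proof:} Let $K$ be a connected union of blocks of $F$. Let $U$ contain $r$ and every vertex of $K$ that meets an edge of $F$ outside $K$. We first show that the blocks of $K$ contribute at most $2c_s\rho(K,U)$ to $\Pi_s(F)$. Indeed, $\rho(K,U)$ is the sum, over the blocks $A$ of $K$, of
$$|V(A)|-1-\sum_{xy\in E(A)}\frac1{\min\{d_K^U(x),d_K^U(y)\}}.$$
If $A$ is $2$-connected, this term is at least $\rho(A,U_F)$, because $d_K^U\geq d_A^{U_F}$ on $A$. If $A$ is a bridge $e$, the term is nonnegative. If moreover $c(e)>0$, then neither end of $e$ is a leaf of $F$, and the term is at least $\frac12$. This proves the assertion.

For the first statement take $K=F=G$ and $U=\{r\}$. Since $r$ has maximum degree, $\rho(G,\{r\})=\rho(G,\emptyset)=R'(G)-1$.

For the second, note that $B-v$ is connected. The blocks of $F'$ are the blocks of $F$ other than $B$, the bridge $uv$, and the blocks of $B-v$. Those of the first kind keep their contributions, and $c(uv)=c_{t_v}$. Now apply the assertion to $F'$ with $K=B-v$ and $U=U_F\cup\{u\}$. \hfill$\square$

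\medskip
Call $s$ {\it small} if $s<\min\{\Delta-2,s^*\}$. For small $s$, let $\mathcal F_s$ be the family of connected spanning subgraphs of $G$ that contain all $\Delta$ edges at $r$. For other $s$, let $\mathcal F_s$ be the family of all connected spanning subgraphs of $G$. Then $G\in\mathcal F_0\subseteq\dots\subseteq\mathcal F_{s^*}$. Put
$$P_s=\min\{\Pi_s(F):F\in\mathcal F_s\}.$$
A graph in $\mathcal F_s$ is {\it $s$-optimal} if it attains this minimum and, subject to that, has as few edges as possible.

\begin{lemma}\label{hang}
Let $B$ be a $2$-connected block of an $s$-optimal graph $F$, and put $\bar t_v=\min\{t_v,s\}$ for $v\in V(B)$.
\begin{enumerate}
\item If $s$ is not small, then $\sum_v\bar t_v\geq2s+2$. In particular, $s<s^*$.
\item Let $v_0\in V(B)$, and if $s$ is small assume $r\notin V(B)\setminus\{v_0\}$. Then $\sum_{v\neq v_0}\bar t_v\geq s+2$.
\end{enumerate}
\end{lemma}
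{\bf Proof:} Since $\Pi_0=0$, a $0$-optimal graph is a tree. So $s\geq1$. Define $b$ and $g$ as in Lemma \ref{delete}, with $U=U_F$.

Let $v\in V(B)$, with $v\neq r$ if $s$ is small. Choose $u$ attaining the minimum in $g(v)$. If $rv\in E(B)$, we take $u=r$, which is allowed because $r$ is already marked. The graph $F'$ of Lemma \ref{potential} then lies in $\mathcal F_s$ and has fewer edges than $F$. Hence $\Pi_s(F')>\Pi_s(F)$, which gives
\begin{equation}\label{stuck}
2c_s\,g(v)<\min\{c_s,c_{t_v}\}\leq c_{\bar t_v}.
\end{equation}
An unmarked vertex $v$ differs from $r$ and has $t_v=0$, so $g(v)<0$. Thus Lemma \ref{delete} applies.

Suppose that $s$ is not small. Put $S=\sum_v\bar t_v$ and $p=n-2$, so that $p\geq2s$ and $p\geq S+1$. By (\ref{stuck}), Lemma \ref{delete} and the Cauchy--Schwarz inequality,
\begin{equation}\label{many}
S\left(p-\frac Sb\right)\geq\sum_vc_{\bar t_v}>\left(4-\frac2{b-1}\right)s(p-s).
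\end{equation}
The left side increases with $S$ on $[0,p]$. If $S\leq2s+1$, we may therefore assume that $S=2s$ or $S=2s+1$. The coefficient of $p$ is at most $2s+1$ on the left and at least $3s$ on the right. So the strict inequality between the two sides persists when $p$ is lowered.

If $S=2s$, lower $p$ to $2s$. This gives $\frac4b<\frac2{b-1}$, which is false. If $S=2s+1$, lower $p$ to $2s+2$. This gives
$$(2s+1)(2s+2)-\frac{(2s+1)^2}b>4s(s+2)-\frac{2s(s+2)}{b-1}.$$
That is false too, since $(2s+1)(2s+2)\leq4s(s+2)$, $(2s+1)^2\geq3s(s+2)$ and $\frac3b\geq\frac2{b-1}$. Hence $S\geq2s+2$. It follows that $n\geq2s+5$, and so $s<s^*$.

For the second statement we know that $s<s^*$, whether $s$ is small or not. By (\ref{cident}), (\ref{stuck}) and Lemma \ref{delete},
$$c_1\sum_{v\neq v_0}\bar t_v\geq\sum_{v\neq v_0}c_{\bar t_v}>2c_s\geq(s+1)c_1.$$
The statement follows. \hfill$\square$

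\medskip
For $0\leq s<s^*$, let $A_s$ be the number of $t\in\{1,\dots,N\}$ with $c_t>c_s$. Then $A_s=(N-s)^+$ if $s$ is small, and $A_s=n-3-2s$ otherwise.

\begin{lemma}\label{step}
For $0\leq s<s^*$ we have $P_{s+1}-P_s\leq(c_{s+1}-c_s)A_s$.
\end{lemma}
{\bf Proof:} Let $F$ be $s$-optimal. Call a bridge $e$ of $F$ {\it light} if $c(e)\leq c_s$, and let $\mathcal L$ be the set of light bridges. Choose a spanning tree $T\in\mathcal F_s$ of $F$. It contains $\mathcal L$, and each $e\in\mathcal L$ has the same value $c(e)$ in $T$ as in $F$. We will show that, with $c(e)$ computed in $T$,
\begin{equation}\label{count}
\sum_{e\in E(T)\setminus\mathcal L}\min\left\{1,\frac{c(e)}{c_{s+1}}\right\}\leq A_s.
\end{equation}

This implies the lemma. Indeed, put $\Lambda=\sum_{e\in\mathcal L}c(e)$, and let $X$ be $2\sum_B\rho(B,U_F)$ plus the number of bridges of $F$ that are not light. Then $P_s=\Lambda+c_sX$ and $\Pi_{s+1}(F)=\Lambda+c_{s+1}X$, while (\ref{count}) gives $\Pi_{s+1}(T)\leq\Lambda+c_{s+1}A_s$. Therefore
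$$P_{s+1}\leq\Lambda+c_{s+1}\min\{X,A_s\}\leq P_s+(c_{s+1}-c_s)A_s.$$

A {\it twig} is a subtree $Q$ of $F$ with a root $x$, such that every edge of $F$ meeting $Q-x$ belongs to $Q$. If a twig has at most $s$ edges, all of them are light. A twig with more than $s$ edges contains a twig with more than $s$ edges, all of them light. To find it, take a lowest vertex with more than $s$ proper descendants, together with its descendants. In particular, a twig with $t$ edges contains at least $\min\{t,s\}$ light bridges.

\medskip\noindent
{\bf Case I:} $s$ is not small. It suffices to show that $|\mathcal L|\geq2s+2$.

Suppose that $F$ is a tree. If all its edges are light, then $|\mathcal L|=n-1\geq2s+3$. Otherwise, deleting an edge that is not light leaves two twigs with more than $s$ edges each. Each of them contains $s+1$ light bridges.

Suppose that $F$ has a $2$-connected block $B$. By Lemma \ref{hang}(1), it suffices to find $\bar t_v$ light bridges in each $F_v$. This is clear if $F_v$ is a tree, since it is then a twig. Otherwise, take a $2$-connected block $B'$ of $F_v$ farthest from $B$ in the block tree, and let $v_0$ be its vertex nearest to $v$. The components of $F-E(B')$ at the vertices of $B'-v_0$ are disjoint twigs inside $F_v$. By Lemma \ref{hang}(2), they contain at least $s+2$ light bridges.

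\medskip\noindent
{\bf Case II:} $s$ is small. Root $T$ at $r$, and let $e_v$ join $v\neq r$ to its parent. Call $v\neq r$ {\it active} if $v$ has a child and $e_v\notin\mathcal L$. Only the edges $e_v$ with $v$ active contribute to (\ref{count}). Let each active vertex choose one of its children. Since $T$ contains all edges at $r$, the chosen vertices are distinct members of the set $Y$ of vertices at distance at least $2$ from $r$ in $G$. Note that $|Y|=N$.

Suppose that some twig avoiding $r$ has more than $s$ edges. Take such a twig $Q$, with root $x$, in which all edges are light. The vertices of $Q-x$ lie in $Y$ and are not active, so at most one of them is chosen (by $x$). Hence there are at most $N-s$ active vertices, and (\ref{count}) holds.

Now suppose that every twig avoiding $r$ has at most $s$ edges. If $F$ is a tree, then all its edges are light and there is nothing to prove. Otherwise, take a $2$-connected block $B$ farthest from $r$ in the block tree, and let $v_0$ be its vertex nearest to $r$. For $v\in V(B)\setminus\{v_0\}$, the graph $F_v$ is a twig avoiding $r$. Thus $t_v\leq s$, and the vertices of $F_v-v$ lie in $Y$ and are not active. Put $S=\sum_{v\neq v_0}t_v$. By Lemma \ref{hang}(2), we have $N\geq S\geq s+2$. As $\Delta\geq s+3$, it follows that $n\geq2s+6$, and (\ref{cident}) gives $(s+2)c_1\leq2c_{s+1}$.

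Let each active $v\in V(B)\setminus\{v_0\}$ choose a child outside $F_v$ whenever it has one. If it has none, then $c(e_v)=c_{t_v}\leq t_vc_1$. All other active vertices choose among the $N-S$ vertices of $Y$ that lie in none of these sets $V(F_v-v)$. So the left side of (\ref{count}) is at most
$$N-S+\frac{Sc_1}{c_{s+1}}\leq N-\frac{Ss}{s+2}\leq N-s.$$
This proves (\ref{count}). \hfill$\square$

\section{Proof of main theorems}

{\bf Proof of Theorem \ref{tree}:} Let $T$ be $s^*$-optimal. By Lemma \ref{hang}(1), $T$ is a tree, and by (\ref{wiener}) we have $W(T)=(n-1)^2+P_{s^*}$. For $0\leq k\leq s^*$, Lemmas \ref{step} and \ref{potential} give
\begin{align*}
P_{s^*}&\leq P_k+\sum_{s=k}^{s^*-1}(c_{s+1}-c_s)A_s\\
&\leq2c_k(R'(G)-1)+\sum_{t=1}^N(c_t-c_k)^+.
\end{align*}
This is the required bound for $\tau=c_k$. The bound is a linear function of $\tau$ on each interval $[c_k,c_{k+1}]$. It is non-decreasing for $\tau\geq c_{s^*}$, since $R'(G)\geq|E(G)|/(n-1)\geq1$. Hence it holds for all $\tau\geq0$. \hfill$\square$

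\medskip\noindent
{\bf Proof of Theorems \ref{main} and \ref{harmonic}:} The star has $R=\sqrt{n-1}$ and $H=\mu^*=2-\frac2n$, so it attains equality in both theorems. Assume that $G$ is not a star, and let $(I,\lambda)$ be as in Lemma \ref{compare}. Then $n\geq3$ and $\lambda<\frac12$.

If $N=0$, then $G$ has a spanning star, so $\mu^*(G)\leq2-\frac2n$. Also $R'(G)\geq|E(G)|/(n-1)>1$. Lemma \ref{compare} gives $I(G)>1+\lambda(n-2)$. The right side equals $\sqrt{n-1}$ for $I=R$ and $2-\frac2n$ for $I=H$, as required.

Let $N\geq1$, and put
$$\omega_t=\frac12-\frac{c_t}{\binom n2}=\frac{(n-2-2t)^2+3n-4}{2n(n-1)}.$$
Theorem \ref{tree} with $\tau=(\frac12-\lambda)\binom n2$ gives
$$\mu^*(G)\leq2-\frac2n+(1-2\lambda)(R'(G)-1)+\sum_{t=1}^N(\lambda-\omega_t)^+.$$
Subtracting this from the inequality of Lemma \ref{compare}, we get
\begin{equation}\label{master}
I(G)-\mu^*(G)+2-\frac2n\geq1+\lambda(\Delta-1)+\sum_{t=1}^N\min\{\lambda,\omega_t\}.
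\end{equation}

For $I=H$ we have $1+\lambda(\Delta-1)=2-\frac2n-\frac{2N}{n(\Delta+1)}$ and $\min\{\lambda,\omega_t\}\geq\frac1n>\frac2{n(\Delta+1)}$. Thus $H(G)>\mu^*(G)$, which proves Theorem \ref{harmonic}.

For $I=R$ we have $1+\lambda(\Delta-1)=\sqrt\Delta$. So Theorem \ref{main} follows from (\ref{master}) and the following numerical statement, which is proved below.

\medskip\noindent
{\bf Claim A:} If $2\leq\Delta\leq n-2$ and $\lambda=\frac1{1+\sqrt\Delta}$, then
$$\sum_{t=1}^N\min\{\lambda,\omega_t\}>\sqrt{n-1}-\sqrt\Delta.$$
\hfill$\square$

\medskip
For the proof of Claim A, put $m=\sqrt{n-1}$ and $q=\sqrt\Delta$, so that $\lambda=\frac1{q+1}$. Define
$$\nu=\frac1{m+q},\qquad a_0=\frac{9n-13}{6n(n-1)},\qquad a_1=\frac{(n-3)^2}{8n(n-1)},$$
and let $\varepsilon=\lambda-\nu>0$ and $\delta=\nu-a_0$. We need two estimates.

\medskip\noindent
{\bf Claim B:} Let $n\geq6$.
\begin{enumerate}
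\item Either $\varepsilon\geq2\delta$, or both $\varepsilon\geq\delta$ and $\varepsilon+a_1\geq\frac{37}{12}\delta$.
\item If $\Delta\geq4$, then $a_1\geq\frac{13}{12}\delta$.
\end{enumerate}

\noindent
{\bf Proof of Claim A:} For $(n,\Delta)=(4,2),(5,2),(5,3)$ the sum equals $\frac13,\frac35,\frac3{10}$, which exceeds $\sqrt3-\sqrt2$, $2-\sqrt2$, $2-\sqrt3$, respectively. Let $n\geq6$.

The right side of Claim A equals $N\nu$. The indices $t\in\{1,\dots,N\}$ with $\omega_t<\lambda$ form an interval $\{j+1,\dots,j+L\}$. Since $\lambda>\nu$, we may assume $L\geq1$. Put
$$u=n-3-2j-L,\qquad z=\frac{N-L}L.$$
On this interval $n-2-2t$ has mean $u$ and variance $\frac{L^2-1}3$, so $\omega_t$ has mean $a_0+\frac{3u^2+L^2}{6n(n-1)}$. After division by $L$, the claim becomes
\begin{equation}\label{goal}
\varepsilon z+\frac{3u^2+L^2}{6n(n-1)}>\delta.
\end{equation}
We may assume $\delta>0$.

\medskip\noindent
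{\bf Case I:} $a_1\geq\frac{13}{12}\delta$. Since $j\leq zL$, we have $u+(1+2z)L\geq n-3$. The Cauchy--Schwarz inequality gives $(3u^2+L^2)\left(\frac13+(1+2z)^2\right)\geq(n-3)^2$, that is,
$$\frac{3u^2+L^2}{6n(n-1)}\geq\frac{a_1}{1+3z+3z^2}.$$
Let $k=\min\{2,\varepsilon/\delta\}$. By Claim B(1) and the assumption of this case, $1\leq k\leq2$ and $a_1\geq(\frac{37}{12}-k)\delta$. Moreover,
$$(1-kz)(1+3z+3z^2)<\tfrac{37}{12}-k.$$
Indeed, this inequality is linear in $k$. For $k=1$ it reads $2z-3z^3<\frac{13}{12}$, and for $k=2$ it reads $z-3z^2-6z^3<\frac1{12}$. Both hold for all $z\geq0$. Hence the left side of (\ref{goal}) exceeds $k\delta z+(1-kz)\delta=\delta$.

\medskip\noindent
{\bf Case II:} $a_1<\frac{13}{12}\delta$. By Claim B, $\varepsilon\geq2\delta$ and $\Delta\in\{2,3\}$. We may assume $z<\frac12$, since otherwise (\ref{goal}) is immediate. Put $M=N^2+3(\Delta-2)$. Then
$$3u^2+L^2\geq(1-2z)M.$$
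For $z=0$ this is an equality, as $u=\Delta-2$. For $z>0$ we have $zL\geq1$, so it follows from $(1-2z)N^2=(1-3z^2-2z^3)L^2\leq L^2-3$. To get (\ref{goal}), it now suffices to show that $M>6n(n-1)\delta$, or equivalently
\begin{equation}\label{last}
(m+q)\,\frac{M+9n-13}{n(n-1)}>6.
\end{equation}

If $\Delta=2$, then $M+9n-13=(n-1)(n+4)$, and
\begin{align*}
(m+\sqrt2)(n+4)-6n&>(m+1.4)(m^2+5)-6(m^2+1)\\
&=(m-2.4)^2(m+0.2)+0.2m-0.152>0.
\end{align*}

If $\Delta=3$, then $M+9n-13=n^2+n+6$. For $n=6,7,8$, the left side of (\ref{last}) exceeds $6.34$, $6.17$, $6.09$, respectively. For $n\geq9$ we have $\frac{n^2+n+6}{n(n-1)}\geq\frac{n-1}{n-3}=\frac{m^2}{m^2-2}$, so it is enough that $m+\frac{12}{m^2}>6-\sqrt3$. This holds because $\frac m2+\frac m2+\frac{12}{m^2}\geq3\sqrt[3]3>4.3$. \hfill$\square$

\medskip\noindent
{\bf Proof of Claim B:} Since $m+q=(q+1)+(m-1)$, the Cauchy--Schwarz inequality gives, for every $\kappa\geq1$,
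\begin{equation}\label{cs}
\kappa\nu\leq\lambda+\frac{(\sqrt\kappa-1)^2}{m-1}.
\end{equation}
For $n=6,\dots,14$, the values of $(m-1)a_0$, rounded down, are
$$0.281,\ 0.287,\ 0.288,\ 0.287,\ 0.285,\ 0.281,\ 0.277,\ 0.273,\ 0.269.$$
All of them exceed $\frac12(\sqrt3-1)^2=0.2679\ldots$. So (\ref{cs}) with $\kappa=3$ gives $3\nu\leq\lambda+2a_0$, which is $\varepsilon\geq2\delta$.

Let $n\geq15$. The function $\frac2{m+q}-\frac1{q+1}$ increases with $q$ on $[0,m]$, because $m+q\geq\sqrt2(q+1)$ there. Hence $2\nu-\lambda\leq\frac1m-\frac1{m+1}<\frac1{n-1}<a_0$, which gives $\varepsilon\geq\delta$. Next,
\begin{align*}
72(m^2-1)\left(a_1+\tfrac{37}{12}a_0\right)&=\frac{(n-2)(9n^2+279n-400)}{n(n-1)}\\
&\geq9n+270-\frac{688}n\\
&\geq9m^2+233>75.1(m+1).
\end{align*}
The last step holds since $75.1^2<36\cdot157.9$. As $72(\sqrt{49/12}-1)^2=366-168\sqrt3<75.1$, inequality (\ref{cs}) with $\kappa=\frac{49}{12}$ gives $\frac{49}{12}\nu\leq\lambda+a_1+\frac{37}{12}a_0$. This is $\varepsilon+a_1\geq\frac{37}{12}\delta$, and the first statement is proved.

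For the second statement we must show that $a_0+\frac{12}{13}a_1\geq\nu$. For $n\geq4$,
$$a_0+\frac{12}{13}a_1=\frac{9n^2+63n-88}{78n(n-1)}\geq\frac{9n+75}{78n+26}=\frac{9m^2+84}{78m^2+104}.$$
The last fraction exceeds $\frac1{m+2}$, because
$$(m+2)(9m^2+84)-(78m^2+104)=(m-3.6)^2(9m+4.8)+1.92m+1.792>0.$$
Finally, $\frac1{m+2}\geq\nu$ when $\Delta\geq4$. \hfill$\square$

\end{document}
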